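\documentclass{amsart}
\usepackage{amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{problem}{Problem}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\hZ}{\widehat{\mathbb{Z}}}
\newcommand{\hG}{\widehat{G}}
\newcommand{\hF}{\widehat{F}}
\newcommand{\hA}{\widehat{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
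\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\cl}[1]{\overline{#1}}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Min}{Min}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{Recognizing voltage operations on finite polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hubard, Moch\'an and Montero characterized voltage operations as the operations that commute with the quotients of the universal maniplex. Their criterion applies only to operations already defined on an infinite maniplex and on all of its degenerate quotients. We give a characterization that needs only the values on finite polytopes. For every $n\geq3$, an operation taking finite $n$-polytopes to finite connected premaniplexes is a voltage operation if and only if it commutes with quotients of finite regular polytopes and decreases the diameter of the flag graph by at most a bounded factor. The operations satisfying the first condition alone are exactly those given by voltages in the profinite completion of the universal Coxeter group. Continuum many of them send polytopes to polytopes and are not voltage operations.
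\end{abstract}

\maketitle

\section{Introduction}

The truncation, the medial, the prism and the pyramid are built by replacing each flag of a polytope with a fixed number of new flags, glued by a fixed rule. Several authors have described such constructions algebraically. Jones and Thornton \cite{JT} identified the six operations on maps generated by duality and Petrie duality (see Wilson \cite{Wilson}) with the outer automorphisms of a Coxeter group. Orbani\'c, Pellicer and Weiss \cite{OPW} worked with operations that subdivide flags, and Cunningham, Pellicer and Williams \cite{CPW} introduced stratified operations. The \emph{voltage operations} of Hubard, Moch\'an and Montero \cite{HMM,HMM2} provide a common setting for these constructions.

How can one tell whether a given operation $\oo$ is a voltage operation? The answer in \cite[Theorems 5.1 and 7.3]{HMM} involves the universal maniplex $\cU$. It says that this happens exactly when the automorphism group $\Gamma(\cU)$ acts on $\oo(\cU)$ in such a way that $\oo(\cU/\Gamma)\cong\oo(\cU)/\Gamma$ for every $\Gamma\leq\Gamma(\cU)$.\footnote{The proof uses that the action is free and that the operated premaniplex is connected. Freeness is needed to exclude constant operations. It is automatic for a faithful action on a connected premaniplex.}
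To use this criterion one must know $\oo$ on $\cU$, which is infinite, and on quotients as degenerate as the premaniplex with one flag. Many operations are given only on finite polytopes. The problem of recognizing a voltage operation on a restricted family is discussed at the end of \cite[Section 7]{HMM}, where one guesses an operator and then compares it with $\oo$. Here we solve this problem for the family of all finite abstract polytopes of any rank $n\geq3$.

The natural guess is that $\cU$ can be replaced by the finite regular polytopes. This is false. The operations that commute with the quotients of finite regular polytopes are those given by voltages in the \emph{profinite completion} of the monodromy group of $\cU$ (Theorem~\ref{thm:profinite}), and continuum many of them are not voltage operations (Example~\ref{eg:exotic}). Wilson's hole operations and Galois conjugation of dessins d'enfants are familiar constructions of a similar kind.

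Our main result, Theorem~\ref{thm:main}, shows that a single inequality closes the gap. \emph{An operation from finite $n$-polytopes to finite connected premaniplexes is a voltage operation if and only if it commutes with quotients and there is a constant $C$ such that}
\[
\diam\cP\leq C\,(\diam\oo(\cP)+1)\qquad\text{\emph{for every finite $n$-polytope }}\cP.
\]
Diameters are those of flag graphs. We do not assume that $\oo$ is a functor, nor that any map between $\oo(\cP)$ and $\cP$ is given. The theorem also allows $\oo(\cP)$ to have a bounded number of components, as happens for the snub and for the mix with a fixed finite premaniplex.

The proof consists in conjugating a subgroup of a profinite completion into the original discrete group. Its first step shows that certain maps on homology are integral up to a unit of $\hZ$. This intermediate statement is modelled on the one proved by Liu \cite{Liu}, by different means, for profinite isomorphisms of hyperbolic $3$-manifold groups. Xu \cite{Xu} and Hou \cite{Hou} study related questions on profinite isomorphisms of surface groups and hyperbolic lattices. We use none of their results.

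Section~\ref{sec:prelim} collects what we need about polytopes, completions and trees. In Section~\ref{sec:profinite} we classify the operations that commute with quotients. In Section~\ref{sec:abelian} we test the diameter inequality on polytopal abelian covers and obtain a uniform bound on homology. Section~\ref{sec:free} gives a criterion for a dense subgroup of a free profinite group to be conjugate into the free group. In Section~\ref{sec:main} we apply it one color at a time, prove the main theorem and construct the counterexamples.

\section{Preliminaries}\label{sec:prelim}

\subsection{Premaniplexes and polytopes}

Throughout, $n\geq3$ and $m\geq 1$ are fixed. We write
\[
G=\gen{r_0,\dots,r_{n-1}\mid r_i^2=1,\ (r_ir_j)^2=1\text{ if }|i-j|\geq2}
\]
for the monodromy group of the universal $n$-maniplex, and $W$ for the corresponding group in rank $m$. Word length in either group is denoted by $|\cdot|$.

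An \emph{$n$-premaniplex} is a non-empty set of \emph{flags} with a left action of $G$. We view it as a graph in which $x$ and $r_ix$ are joined by an edge of color $i$. It is a \emph{maniplex} if this graph is connected and simple. The connected premaniplexes are the coset spaces $G/H$, and the distance from $H$ to $gH$ is the least length of an element of $gH$. The regular ones are the spaces $\cR=G/N$ with $N$ normal. The automorphism group $\Gamma(\cR)$ is then $G/N$, acting on the right, and the quotient of $\cR$ by $H/N$ is $G/H$.

For a set of colors $I$, let $G_I=\gen{r_i:i\in I}$. We use the abbreviations $G_{<j}$, $G_{\geq i}$, $G_{[i,j]}$ and so on, and similar notation in quotients of $G$. The complement of $I$ is $I^c$, and $i^\perp=\{k:|k-i|\geq2\}$. Sending $r_k$ to $1$ for $k\notin I$ defines a retraction $\pi_I:G\to G_I$.

By a \emph{polytope} we mean the flag graph of an abstract polytope.

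\begin{thm}[{\cite[Theorem 5.3]{GH}}]\label{thm:GH}
An $n$-maniplex is a polytope if and only if
\begin{equation}\label{eq:pip}
G_{\leq j}\,x\cap G_{\geq i}\,x=G_{[i,j]}\,x
\end{equation}
for every flag $x$ and all colors $i>0$ and $j<n-1$, where $[i,j]=\emptyset$ if $i>j$.
\end{thm}

A subgroup $N\leq G$ of finite index is \emph{admissible} if it is invariant under all endomorphisms of $G$ and $G/N$ covers the $n$-cube. The next lemma is a form of the existence of finite regular covers (compare \cite{MoS}).

\begin{lemma}\label{lem:admissible}
Every subgroup of finite index in $G$ contains an admissible subgroup. If $N$ is admissible and $Q=G/N$, then $Q_I\cap Q_J=Q_{I\cap J}$ for all $I$ and $J$, and $G/N$ is a regular polytope.
\end{lemma}

\begin{proof}
For large $k$, the intersection of all subgroups of index at most $k$ is admissible. If $N$ is admissible, the retractions descend to $Q$, and $g\in Q_I\cap Q_J$ gives $g=\pi_I\pi_J(g)\in Q_{I\cap J}$. A connected cover of a maniplex is a maniplex, so Theorem~\ref{thm:GH} applies.
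\end{proof}

We also need versions of the criterion for sparse subgroups and of the quotient criterion in \cite[Section 2E]{MS}.

\begin{lemma}\label{lem:criteria}
\leavevmode
\begin{enumerate}
\item Let $N$ be admissible, $Q=G/N$ and $N\leq H\leq G$. If no non-trivial element of $H/N$ is conjugate in $Q$ to an element of $Q_{>0}Q_{<n-1}$, then $G/H$ is a polytope.
\item If a connected premaniplex covers a polytope, and the covering is injective on each facet, that is, on each orbit of $G_{<n-1}$, then it is a polytope.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $a\in G_{<n-1}$ and $b\in G_{>0}$ agree on a flag of $G/H$, then $b^{-1}a$ is conjugate into $H$, so $a$ and $b$ have the same image in $Q$. Hence $G/H$ is simple, and \eqref{eq:pip} follows from Lemma~\ref{lem:admissible}.

(2) Let $x'$ belong to the left side of \eqref{eq:pip}. There is $d\in G_{[i,j]}$ such that $x'$ and $dx$ have the same image in the polytope. Both lie in the facet of $x$, so $x'=dx$.
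\end{proof}

\subsection{Profinite completions}

We refer to \cite{RZ} for profinite groups. The group $G$ is residually finite, and we regard it as a subgroup of its profinite completion $\hG$. A bar denotes closure, and $\gen{\cdot}$ always denotes the abstract subgroup generated. If $H\leq G$ has finite index, a homomorphism $H\to\bZ$ extends to a continuous homomorphism $\cl H\to\hZ$, which we denote by the same letter. Both $\hZ$ and $\hZ/\bZ$ are torsion-free, and $\pm1$ are the only integers that are units of $\hZ$. In particular, units $u,u'$ with $au=bu'$ for non-zero integers $a,b$ satisfy $u=\pm u'$.

Let $F$ be a free group of finite rank. By M.~Hall's theorem \cite{Hall}, a finitely generated subgroup $D\leq F$ is a free factor of a subgroup of finite index. Consequently $\cl D\cap F=D$, and $\cl D$ is the profinite completion of $D$. We also recall that any $k$ topological generators of a free profinite group of finite rank $k$ form a basis.

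\subsection{Trees}\label{sec:trees}

An automorphism $g$ of a tree, viewed as a metric space, has a \emph{translation length} $\ell(g)=\min_xd(x,gx)$. It is attained on a subtree $\Min(g)$, which is a line, the \emph{axis} of $g$, when $\ell(g)>0$. We have $\ell(g^k)=|k|\ell(g)$ and
\begin{equation}\label{eq:displacement}
d(x,gx)=\ell(g)+2d(x,\Min(g)).
\end{equation}
If $\Min(g)$ and $\Min(h)$ are at distance $\delta>0$, then $\ell(gh)=\ell(g)+\ell(h)+2\delta$ (see \cite[Section 1]{CM}). The following consequence is standard.

\begin{lemma}\label{lem:helly}
Let $S$ be a finite set of automorphisms of a tree with $\ell(g)\leq\lambda$ and $\ell(gh)\leq\lambda$ for all $g,h\in S$. Then some vertex is moved at most $2\lambda+1$ by every element of $S$.
\end{lemma}

\begin{proof}
The closed $\lambda/2$-neighborhoods of the sets $\Min(g)$ are subtrees that meet pairwise, so they have a common point. Apply \eqref{eq:displacement} to a nearest vertex.
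\end{proof}

Let $I$ consist of one color or of two consecutive colors. The group $G$ is obtained from $G_{I^c}$ by amalgamating with $G_{i^\perp}\times\gen{r_i}$ over $G_{i^\perp}$, for each $i\in I$. By Bass--Serre theory \cite{Serre}, the graph $T^I$ with vertex set $G/G_{I^c}$, base vertex $o=G_{I^c}$ and edges $\{go,gr_io\}$, for $g\in G$ and $i\in I$, is a tree. Clearly $d(o,go)\leq|g|$.

Let $N$ be admissible. An element inverting an edge is conjugate into $r_iG_{i^\perp}$ for some $i$. Its image under $\pi_{\{i\}}$ is $r_i\notin N$, so $N$ inverts no edge. Let $K_N$ be the subgroup generated by the vertex stabilizers of $N$, which is normal in $G$, and put
\[
\Delta_N=N\backslash T^I,\qquad T_N=K_N\backslash T^I,\qquad F_N=N/K_N .
\]
Then $T_N$ is a tree on which $G/K_N$ acts, and $F_N$ acts freely on it with quotient the finite graph $\Delta_N$ (see \cite[Section I.5.4]{Serre}). Thus $F_N$ is the fundamental group of $\Delta_N$.

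The free group $F_N$ has rank at least $3$. Indeed, let $I=\{j\}$ and $Q=G/N$. The graph $\Delta_N$ has $[Q:Q_{I^c}]$ vertices, each of degree $[Q_{I^c}:Q_{j^\perp}]$. These indices are at least as large as for the cube, where the first is at least $6$ and the second is $n$ if $j=0$ and $2j(n-j)$ otherwise. The group $F_N$ for $\{j,j+1\}$ maps onto the one for $\{j\}$.

\section{Profinite voltage operations}\label{sec:profinite}

Let $\cY$ be a finite $m$-premaniplex. As in \cite{HMM}, we write ${}^wy$ for the homotopy class of paths starting at $y$ determined by $w\in W$, and ${}^iy$ when $w=r_i$. A \emph{voltage assignment} is a function $\eta$ from these classes to a group such that
\[
\eta({}^{w'w}y)=\eta({}^{w'}(wy))\,\eta({}^wy).
\]
It amounts to a choice of the elements $\eta({}^iy)$ in which inverse darts have inverse voltages and paths of length $4$ alternating between two non-consecutive colors have trivial voltage.

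If $\eta$ takes values in $G$, then $(\cY,\eta)$ is a \emph{voltage operator}. For an $n$-premaniplex $\cX$, the $m$-premaniplex $\cX\rtimes_\eta\cY$ is then the set $\cX\times\cY$ with the action
\begin{equation}\label{eq:product}
w(x,y)=(\eta({}^wy)x,\,wy).
\end{equation}
If $\eta$ takes values in $\hG$, we call $(\cY,\eta)$ a \emph{profinite operator}. Since $\hG$ acts on every finite $n$-premaniplex, \eqref{eq:product} still makes sense for finite $\cX$. It also makes sense for voltages in $G/N$ when $G/N$ covers $\cX$.

From now on, $\cF$ is any class of finite connected $n$-premaniplexes that contains all finite $n$-polytopes. An \emph{operation} $\oo$ on $\cF$ assigns a finite $m$-premaniplex to each member of $\cF$. It is a \emph{voltage operation}, or a \emph{profinite voltage operation}, if there is an operator of the corresponding kind with $\oo(\cX)\cong\cX\rtimes_\eta\cY$ for all $\cX\in\cF$.

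We say that $\oo$ \emph{commutes with quotients} if for each finite regular $n$-polytope $\cR$ there is a free action of $\Gamma(\cR)$ by automorphisms on $\oo(\cR)$ such that
\[
\oo(\cX)\cong\oo(\cR)/\Gamma\quad\text{whenever }\Gamma\leq\Gamma(\cR),\ \cX\in\cF\text{ and }\cX\cong\cR/\Gamma.
\]
No compatibility is required between these isomorphisms, or between the actions for different $\cR$.

\begin{thm}\label{thm:profinite}
An operation on $\cF$ commutes with quotients if and only if it is a profinite voltage operation.
\end{thm}

\begin{proof}
The group $\Gamma(\cR)$ acts freely on $\cR\rtimes_\eta\cY$ through the first coordinate, and \eqref{eq:product} gives $(\cR\rtimes_\eta\cY)/\Gamma\cong(\cR/\Gamma)\rtimes_\eta\cY$. So profinite voltage operations commute with quotients.

For the converse, choose admissible subgroups $N_1\geq N_2\geq\cdots$ such that each subgroup of finite index contains one of them, and let $\cR_j=G/N_j$. Since $\cR_1$ is a quotient of $\cR_j$ and the actions are free, the number $k=|\oo(\cR_j)|/|\cR_j|$ does not depend on $j$. Let $S_j$ be the finite set of pairs $(\cY,\eta)$ such that $\cY$ has flag set $\{1,\dots,k\}$, the voltages lie in $G/N_j$, and $\oo(\cX)\cong\cX\rtimes_\eta\cY$ for all $\cX\in\cF$ covered by $\cR_j$.

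The set $S_j$ is not empty. Take $\cY=\oo(\cR_j)/\Gamma(\cR_j)$, choose a flag $b_y$ in each orbit $y$, and define $\eta$ by $wb_y=b_{wy}\,\eta({}^wy)$. By freeness, $\eta$ is a voltage assignment and $(g,y)\mapsto b_yg$ is a $\Gamma(\cR_j)$-equivariant isomorphism from $\cR_j\rtimes_\eta\cY$ to $\oo(\cR_j)$. Taking quotients shows that $(\cY,\eta)\in S_j$, after numbering its flags.

Reduction of voltages maps $S_{j+1}$ to $S_j$. An inverse limit of non-empty finite sets is non-empty, and an element of this limit is the required profinite operator.
\end{proof}

Given a profinite operator and $y\in\cY$, let $L$ be the stabilizer of $y$ in $W$. The function
\[
\sigma:L\to\hG,\qquad\sigma(l)=\eta({}^ly),
\]
is a homomorphism, which we call the \emph{holonomy} at $y$. For $H\leq G$ of finite index put $L(H)=\sigma^{-1}(\cl H)$. By \eqref{eq:product}, the component of the flag $(H,y)$ in $(G/H)\rtimes_\eta\cY$ is $W/L(H)$. The components of $\cX\rtimes_\eta\cY$ that lie over the component of $y$ correspond to the orbits of $\sigma(L)$ on $\cX$.

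\begin{lemma}\label{lem:gauge}
If the image of each holonomy is conjugate in $\hG$ to a subgroup of $G$, then $\cX\mapsto\cX\rtimes_\eta\cY$ is a voltage operation on $\cF$.
\end{lemma}

\begin{proof}
We may assume that $\cY$ is connected and that $t^{-1}\sigma(L)t\leq G$. For $z\in\cY$ choose $w_z\in W$ with $w_zy=z$, and put $t_z=\eta({}^{w_z}y)\,t$. The voltages
\[
\eta'({}^wz)=t_{wz}^{-1}\,\eta({}^wz)\,t_z=t^{-1}\sigma(w_{wz}^{-1}ww_z)\,t
\]
lie in $G$, and $(x,z)\mapsto(t_zx,z)$ is an isomorphism from $\cX\rtimes_{\eta'}\cY$ to $\cX\rtimes_\eta\cY$.
\end{proof}

\section{Diameters of abelian covers}\label{sec:abelian}

Let $L\leq W$ have finite index. We call a homomorphism $\sigma:L\to\hG$ \emph{non-collapsing} if $\cl{\sigma(L)}$ is open and there is a constant $C$ such that
\begin{equation}\label{eq:D}
\diam(G/H)\leq C\bigl(\diam(W/L(H))+1\bigr)
\end{equation}
whenever $G/H$ is a finite polytope, where again $L(H)=\sigma^{-1}(\cl H)$. Conjugating $\sigma$ preserves this property, because a conjugate of $\cl H$ is the closure of a conjugate of $H$. We call an admissible subgroup $N$ \emph{small} if $\cl N\leq\cl{\sigma(L)}$. Every subgroup of finite index contains a small one.

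We would like to test \eqref{eq:D} on cyclic covers of large degree, but these need not be polytopes. The next lemma provides substitutes.

Let $N$ be admissible and let $A$ be its abelianization modulo torsion, so that $\hA=A\otimes\hZ$. A \emph{form} is a $\hZ$-linear map $\hA\to\hZ$. Every homomorphism $N\to\bZ$ defines a form. For $v\in\hA$ and $q\geq1$, put
\[
H_q(v)=\ker\bigl(N\to\hA/(q\hA+\hZ v)\bigr).
\]

\begin{lemma}\label{lem:vector}
Let $\chi:N\to\bZ$ be a surjective homomorphism and let $\Xi$ be a countable set of forms. There is $v\in\hA$ such that
\begin{enumerate}
\item $\chi(v)=0$;
\item every $\xi\in\Xi$ with $\xi(v)=0$ belongs to $\hZ\chi$;
\item $G/H_q(v)$ is a polytope for every $q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $I=\{n-1\}$, so that the vertices and edges of $\Delta_N$ correspond to the facets and the $(n-2)$-faces of $G/N$. Let $h:N\to H_1(\Delta_N;\bZ)$ be the natural surjection. It factors through $A$, and $h(g)$ is the image of any path from a vertex $x$ of $T^I$ to $gx$.

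For $g\in G$, the translates of the edge $\{o,r_{n-1}o\}$ by $gG_{>0}$ form a subtree. We call its image in $\Delta_N$ a \emph{star}. It consists of the facets and $(n-2)$-faces containing one vertex of the polytope. The map $h$ vanishes on $N\cap gG_{<n-1}g^{-1}$, and it sends $N\cap gG_{>0}g^{-1}$ to cycles supported on a star.

Label the facets of the cube by $\pm1,\dots,\pm n$, with $i$ opposite to $-i$. The cycles of facets $(1,2,-1,-2)$ and $(1,3,-1,-3)$ share no edge, and neither lies in a star. The projection from $\Delta_N$ to the facet graph of the cube sends stars to stars and is surjective on the darts at each vertex. Lift a walk that goes around one of these cycles until a vertex of $\Delta_N$ is repeated. This gives a simple cycle projecting onto the chosen one. So $\Delta_N$ has two edge-disjoint simple cycles $z_1,z_2$, neither of which lies in a star.

Choose $a_1,a_2\in A$ with $h(a_i)=z_i$, and coprime integers $s_1,s_2$ such that $v_0=s_1a_1+s_2a_2$ lies in the kernel $A_0$ of $\chi$ on $A$. For each prime $p$, Baire's theorem gives
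\[
v_p\in v_0+p\,(A_0\otimes\bZ_p)
\]
outside the kernels of all those $\xi\in\Xi$ that are non-zero on $A_0\otimes\bZ_p$. Here $\bZ_p$ denotes the $p$-adic integers. Then $v=(v_p)_p$ satisfies (1) and (2). Moreover, for each $p$ the support of $h(v)$ modulo $p$ contains $z_1$ or $z_2$.

For (3), let $N'$ be the preimage of $qA$ in $N$. It is admissible, and we apply Lemma~\ref{lem:criteria}(1) to it. Suppose that $x\in H_q(v)\setminus N'$ is congruent modulo $N'$ to $gbag^{-1}$, with $b\in G_{>0}$ and $a\in G_{<n-1}$. Since $ba\in N$, Lemma~\ref{lem:admissible} gives $d\in G_{[1,n-2]}$ with $bd\in N$ and $d^{-1}a\in N$. So we may assume that $a,b\in N$, and then $h(x)$ modulo $q$ is supported on a star.

On the other hand, $h(x)\equiv s\,h(v)\pmod q$ for an integer $s$ not divisible by $q$. Take a prime $p$ that divides $q$ to a higher power than it divides $s$. The support of $s\,h(v)$ modulo $q$ contains that of $h(v)$ modulo $p$, so it contains $z_1$ or $z_2$. This is a contradiction.
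\end{proof}

For $H\leq G$ of finite index and a homomorphism $\chi:H\to\bZ$, let $\|\chi\|$ be the supremum of $|\chi(g)|/|g|$ over $g\in H\setminus\{1\}$. It is finite, because $g$ is a product of at most $|g|$ Schreier generators of $H$. The point of the next result is that its constant does not depend on $H$.

\begin{prop}\label{prop:homology}
Let $\sigma$ be non-collapsing, and let $H\leq G$ have finite index with $\cl H\leq\cl{\sigma(L)}$. There is a unit $u\in\hZ$ such that, for all $\chi\in\Hom(H,\bZ)$ and $l\in L(H)$,
\[
u^{-1}\chi\sigma(l)\in\bZ\qquad\text{and}\qquad|u^{-1}\chi\sigma(l)|\leq4C\,\|\chi\|\,|l|.
\]
\end{prop}

\begin{proof}
In the first two steps we allow $u$ to depend on $\chi$.

\emph{Step 1: $H=N$ is small and $\chi$ is surjective.}
Let $B$ be the abelianization of $L(N)$ modulo torsion, a lattice of finite rank. Then $\sigma$ induces a homomorphism $\sigma_*:B\to\hA$ with dense image. Let $\Xi$ be the set of forms $\xi$ with $\xi\sigma_*(B)\subseteq\bZ$. It is countable, as $\xi$ is determined by $\xi\sigma_*$. Choose $v$ as in Lemma~\ref{lem:vector}, and let $q$ tend to infinity through factorials.

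Let $B_q$ be the kernel of the surjection $B\to\hA/(q\hA+\hZ v)$. It contains $qB$, and its preimage in $L(N)$ is $L(H_q(v))$. Let $\delta_q$ be the least number such that each element of $B/B_q$ is represented by an element of $L(N)$ of length at most $\delta_q$. Then
\[
\diam\bigl(W/L(H_q(v))\bigr)\leq2\delta_q+2[W:L(N)].
\]
Since $\chi(v)=0$, we have $\chi(H_q(v))\subseteq q\bZ$. Hence, if $\chi(g)=q/2$, every element of $gH_q(v)$ has length at least $q/(2\|\chi\|)$. By \eqref{eq:D},
\begin{equation}\label{eq:lower}
\delta_q\geq\frac{q}{4C\|\chi\|}-O(1).
\end{equation}

Consider the finite subgroups $Z_q=q^{-1}B_q/B$ of the torus $\bT=(B\otimes\bR)/B$. After passing to a subsequence, they converge in the Hausdorff metric to a closed subgroup $Z$. If $Z=\bT$, then each element of $B$ is within $o(q)$ of $B_q$, uniformly, and so $\delta_q=o(q)$. This contradicts \eqref{eq:lower}. Therefore the annihilator $\Psi\leq\Hom(B,\bZ)$ of $Z$ is non-zero.

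Let $\psi\in\Psi$. For large $q$ the subgroup $\psi(Z_q)$ of $\bR/\bZ$ lies close to $0$, so it is trivial. Thus $\psi$ modulo $q$ factors through $B/B_q\cong\hA/(q\hA+\hZ v)$. The resulting maps $\hA\to\bZ/q\bZ$ are compatible, because $\sigma_*(B)$ is dense. They define a form $\xi$ with $\xi\sigma_*=\psi$ and $\xi(v)=0$. By the choice of $v$, we get $\psi=\lambda\,\chi\sigma_*$ for some $\lambda\in\hZ$.

Suppose that $\psi(B)=s\bZ$ with $s\neq0$. Taking closures gives $\lambda\hZ=s\hZ$, so $\lambda=su^{-1}$ for a unit $u$. Hence $\psi_0=u^{-1}\chi\sigma_*$ maps $B$ onto $\bZ$. Each element of $\Psi$ is an integer-valued $\hZ$-multiple of $\psi_0$, and so an integer multiple of $\psi_0$. By duality, $Z$ contains the kernel of $\psi_0:\bT\to\bR/\bZ$.

Now fix $l\in L(N)$ whose image $b_l\in B$ has $\psi_0(b_l)\neq0$. For any $b\in B$ there is an integer $0\leq i\leq q/|\psi_0(b_l)|$ such that $\psi_0(b-ib_l)$ is within $|\psi_0(b_l)|$ of $q\bZ$. The point $(b-ib_l)/q$ of $\bT$ is then within $O(1/q)$ of $Z$, and hence within $o(1)$ of $Z_q$, uniformly in $b$. So $b-ib_l$ is within $o(q)$ of $B_q$, and
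\[
\delta_q\leq\frac{q\,|l|}{|\psi_0(b_l)|}+o(q).
\]
Together with \eqref{eq:lower}, this gives $|\psi_0(b_l)|\leq4C\|\chi\|\,|l|$.

\emph{Step 2: arbitrary $H$ and $\chi\neq0$.}
Choose a small $N\leq H$ and put $e=[G:N]$. The restriction of $\chi$ to $N$ is an integer multiple of a surjection. By Step 1 there is a unit $u$ such that, for $l\in L(H)$, the element $u^{-1}\chi\sigma(l^e)=e\,u^{-1}\chi\sigma(l)$ is an integer of absolute value at most $4C\|\chi\|\,e|l|$. As $\hZ/\bZ$ is torsion-free, we may divide by $e$.

\emph{Step 3: the unit does not depend on $\chi$.}
Proportional homomorphisms have the same unit up to sign. Let $\chi_1,\chi_2$ be linearly independent, put $\chi_3=\chi_1+\chi_2$, and write $\chi_i\sigma=u_i\psi_i$ with $\psi_i$ integer-valued. Since $\sigma(L(H))$ is dense in $\cl H$, the homomorphisms $\psi_1$ and $\psi_2$ are linearly independent. Evaluating $u_1\psi_1+u_2\psi_2=u_3\psi_3$ where $\psi_2=0\neq\psi_1$ gives $u_3=\pm u_1$. Likewise $u_3=\pm u_2$.
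\end{proof}

\section{Subgroups of free profinite groups}\label{sec:free}

In this section $F$ is a free group of finite rank at least $3$, and $\Lambda$ is a dense subgroup of $\hF$ with the following property:
\begin{equation}\label{eq:pointwise}
\text{for each $a\in\Lambda\setminus\{1\}$ there is $t\in\hF$ such that }\cl{\gen a}\cap tFt^{-1}\neq1.
\end{equation}
We shall prove that a single conjugate of $F$ contains all of $\Lambda$. We first pass from cyclic to finitely generated subgroups. For related properties of closures of finitely generated subgroups of $F$ itself, see \cite{RZ2}.

\begin{lemma}\label{lem:doublecoset}
Let $M\leq\Lambda$ be non-trivial and finitely generated, and let $P=\cl M$. The elements $t\in\hF$ with $P\cap tFt^{-1}\neq1$ form a single double coset $PtF$. For each of them, $P\cap tFt^{-1}$ is dense in $P$, and it is free of rank $\dim_{\bF_2}P/\cl{P^2[P,P]}$.
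\end{lemma}

\begin{proof}
For any closed $P\leq\hF$ and any prime $p$, put $V_p(P)=P/\cl{P^p[P,P]}$. We claim that the natural map
\begin{equation}\label{eq:injection}
\bigoplus_{t\in P\backslash\hF/F}H_1(P\cap tFt^{-1};\bF_p)\longrightarrow V_p(P)
\end{equation}
is injective. Let $X_P$ be the Schreier graph of a basis of $F$ acting on $P\backslash\hF$, regarded as an ordinary graph. Its components correspond to the double cosets, and the left side of \eqref{eq:injection} is $H_1(X_P;\bF_p)$. A non-zero cycle has finite support, which embeds in $X_U$ for some open subgroup $U\geq P$. Its image in $H_1(X_U;\bF_p)=V_p(U)$ is then non-zero. The map to $V_p(U)$ factors through $V_p(P)$, which proves the claim.

Apply this to $\cl{\gen a}$, with $a$ and $t$ as in \eqref{eq:pointwise}. The group $\cl{\gen a}\cap tFt^{-1}$ is infinite cyclic, and its generator is non-zero in $V_p(\cl{\gen a})$ for every $p$. So this group is dense in $\cl{\gen a}$.

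Now let $P=\cl M$. By the previous paragraph, the image in $V_2(P)$ of each element of $M$ lies in one of the summands in \eqref{eq:injection}. Since $M$ maps onto the finite space $V_2(P)$, that space is the union of these independent summands. Hence only one of them is non-zero, and it equals $V_2(P)$. A non-trivial free group has non-zero homology, so this proves the assertions about the double coset and the rank.

Let $D=P\cap tFt^{-1}\neq1$, and let $P'$ be an open normal subgroup of $P$. It is the closure of the non-trivial finitely generated group $M\cap P'$, so it too has a single double coset as above. For every $x\in P$, the group $P'\cap xtF(xt)^{-1}=x(P'\cap D)x^{-1}$ is non-trivial. Thus $xt\in P'tF$, that is, $x\in P'D$. Therefore $D$ is dense in $P$.
\end{proof}

We call elements of $\hF$ \emph{independent} if their images in $V_2(\hF)$ are linearly independent. As $\Lambda$ is dense and the rank is at least $3$, each independent pair in $\Lambda$ extends to an independent triple in $\Lambda$.

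\begin{lemma}\label{lem:pairs}
Any two independent elements $b,c\in\Lambda$ lie in a common conjugate of $F$.
\end{lemma}

\begin{proof}
Choose $a\in\Lambda$ so that $a,b,c$ are independent. For $S\subseteq\{a,b,c\}$ put $P_S=\cl{\gen S}$ and $D_S=P_S\cap F$. Conjugating $\Lambda$, we may assume that $D_a\neq1$. By Lemma~\ref{lem:doublecoset}, whenever $a\in S$ the group $D_S$ is free of rank $|S|$ and dense in $P_S$. Hall's theorem shows that $D_{a,b,c}=\gen{D_{a,b},D_{a,c}}$ and that $P_{a,b,c}$ is free profinite of rank $3$. So $a,b,c$ is a basis of $P_{a,b,c}$. Let $\rho:P_{a,b,c}\to P_{b,c}$ be the retraction with $\rho(a)=1$.

The group $\rho(D_{a,b})$ is dense in $P_b\cong\hZ$. It is a torsion-free quotient of the abelianization $\bZ^2$ of $D_{a,b}$, and the non-zero image of $D_a$ lies in the kernel. Hence $\rho(D_{a,b})=\gen{b_0}$, where $b=b_0^\beta$ for a unit $\beta\in\hZ$. Similarly $\rho(D_{a,c})=\gen{c_0}$ and $c=c_0^\gamma$ for a unit $\gamma$. Thus
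\[
E:=\rho(D_{a,b,c})=\gen{b_0,c_0}
\]
is free of rank $2$, with profinite completion $P_{b,c}$.

Choose $s$ such that $D=P_{b,c}\cap sFs^{-1}$ is non-trivial. By Lemma~\ref{lem:doublecoset} applied to $P_{a,b,c}$, we may take $s\in P_{a,b,c}$. Then $s^{-1}Ds\leq D_{a,b,c}$, and applying $\rho$ gives $\rho(s)^{-1}D\rho(s)\leq E$. This subgroup is finitely generated and dense in $P_{b,c}$, so it equals $E$. With $t=\rho(s)^{-1}s$ we obtain
\[
E=P_{b,c}\cap tFt^{-1}.
\]

It remains to show that $\beta$ and $\gamma$ are integers. Lemma~\ref{lem:doublecoset}, applied to the cyclic group generated by the product $bc$ and then to $\gen{b,c}$, shows that $bc$ is conjugate in $P_{b,c}$ to $w^\lambda$ for some $w\in E$ and $\lambda\in\hZ$. Map $E$ onto the infinite dihedral group by sending $b_0$ and $c_0$ to two generating involutions, and pass to completions. As $\beta$ and $\gamma$ are odd, $bc$ goes to a generator $\tau$ of the translation subgroup. So $w^\lambda$ goes to $\tau^{\pm1}$, and $w$ goes to $\tau^i$ for an integer $i$ with $i\lambda=\pm1$. This forces $\lambda=\pm1$. In the abelianization of $P_{b,c}$, the vector $(\beta,\gamma)$ is therefore the class of $w^{\pm1}$, which lies in $\bZ^2$. Hence $b,c\in E\leq tFt^{-1}$.
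\end{proof}

\begin{thm}\label{thm:free}
Let $F$ be free of finite rank at least $3$, and let $\Lambda\leq\hF$ be a dense subgroup satisfying \eqref{eq:pointwise}. Then $\Lambda$ fixes exactly one point of $\hF/F$. In particular, $\Lambda$ is conjugate to a subgroup of $F$.
\end{thm}

\begin{proof}
An element fixes $tF$ if and only if it lies in $tFt^{-1}$. By Lemma~\ref{lem:doublecoset}, any two fixed points of a non-trivial $a\in\Lambda$ lie in the same orbit of $\cl{\gen a}$.

Let $a,b,c\in\Lambda$ be independent. Let $\omega_{ab}$, $\omega_{bc}$ and $\omega_{ca}$ be any common fixed points of the indicated pairs; they exist by Lemma~\ref{lem:pairs}. There are $\alpha,\beta,\gamma\in\hZ$ with
\[
\omega_{bc}=b^\beta\omega_{ab},\qquad\omega_{ca}=c^\gamma\omega_{bc},\qquad\omega_{ab}=a^\alpha\omega_{ca}.
\]
The elements $a$, $b$, $c$ and $a^\alpha c^\gamma b^\beta$ all have fixed points, so their classes in the abelianization of $\hF$ are integral. The first three classes are linearly independent. By Cramer's rule a non-zero integer multiple of $\beta$ is an integer, so $\beta\in\bZ$ and $\omega_{ab}=\omega_{bc}$.

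It follows that $a$ and $b$ have only one common fixed point, and that it is fixed by every $c\in\Lambda$ for which $a,b,c$ are independent. These elements $c$ form the complement of a proper subgroup of $\Lambda$, so they generate $\Lambda$.
\end{proof}

\section{Voltage operations on finite polytopes}\label{sec:main}

The group $G$ is not virtually free when $n\geq5$, so we cannot apply Theorem~\ref{thm:free} to it directly. We apply it to the free groups $F_N$ of Section~\ref{sec:trees}, and use the uniformity in Proposition~\ref{prop:homology} to pass to the limit.

\subsection{One or two colors}

Let $\sigma$ be non-collapsing, and let $I$ consist of one color or of two consecutive colors. For small $N$, let $\phi_N:\hG\to\widehat{G/K_N}$ be the natural map. Its kernel is contained in $\cl N$.

\begin{lemma}\label{lem:level}
For each small $N$, the group $\phi_N\sigma(L)$ fixes exactly one coset $t\,(G/K_N)$ in $\widehat{G/K_N}$. For $l\in L$, the translation length of $t^{-1}\phi_N\sigma(l)\,t$ on $T_N$ is at most $4C|l|$.
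\end{lemma}

\begin{proof}
Write $F=F_N$ and $\Lambda=\phi_N\sigma(L(N))$, a dense subgroup of $\hF$. Let $l\in L(N)$ be such that $a=\phi_N\sigma(l)\neq1$. Let $U'$ be an open normal subgroup of $\hF$ that does not contain $a$, put $U=\gen aU'$, and let $H$ be the preimage of $U\cap F$ in $N$. The finite graph $X=H\backslash T^I$ has fundamental group $U\cap F$ and universal cover $T_N$. Let $z$ be the class of $a$ in the abelianization $H_1(X;\hZ)$ of $U$. It is non-zero, because $a$ is non-trivial in the abelian group $U/U'$.

A $1$-cochain $f$ on $X$ with values in $\{0,\pm1\}$ defines a homomorphism $\chi_f:H\to\bZ$, with $|\chi_f(g)|\leq d(o,go)\leq|g|$ and $\chi_f\sigma(l)=f(z)$. Let $u$ be the unit in Proposition~\ref{prop:homology}. Taking $f$ supported on one edge shows that $u^{-1}z$ has integer coefficients. Taking for $f$ their signs shows that the sum of their absolute values is at most $4C|l|$. So $X$ has a simple cycle of length at most $4C|l|$, and $U$ contains a non-trivial element of $F$ of translation length at most $4C|l|$.

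Such elements form finitely many conjugacy classes in $F$, so their conjugates in $\hF$ form a compact set. This set meets all the groups $\gen aU'$, and hence meets their intersection $\cl{\gen a}$. In particular, $\Lambda$ satisfies \eqref{eq:pointwise}.

By Theorem~\ref{thm:free}, $\Lambda$ fixes a unique point $tF$ of $\hF/F$. We identify this set with the set of cosets of $G/K_N$ in $\widehat{G/K_N}$. Since $L(N)$ is normal in $L$, the point is fixed by $\phi_N\sigma(L)$.

For $a$ as above, put $a'=t^{-1}at\in F$. We showed that $\cl{\gen{a'}}$ contains $sgs^{-1}$ for some $s\in\hF$ and some non-trivial $g\in F$ with $\ell(g)\leq4C|l|$. Lemma~\ref{lem:doublecoset}, applied to $t^{-1}\Lambda t$, gives $s\in\cl{\gen{a'}}F$. So $g$ is conjugate in $F$ to an element of $\cl{\gen{a'}}\cap F=\gen{a'}$, and $\ell(a')\leq\ell(g)\leq4C|l|$. For arbitrary $l\in L$, apply this to $l^{[G:N]}$.
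\end{proof}

For any set of colors $J$, define the abstract subgroup
\[
\Sigma_J=\gen{\,\cl{G_{J^c}},\ r_j\ (j\in J)\,}\leq\hG .
\]
These groups decrease as $J$ grows, and $\Sigma_{[0,n-1]}=G$.

\begin{prop}\label{prop:colors}
The group $\sigma(L)$ fixes exactly one point of $\hG/\Sigma_I$.
\end{prop}

\begin{proof}
Let $\Sigma_I(k)$ be the compact set of products of elements of $\cl{G_{I^c}}$ and at most $k$ generators $r_i$ with $i\in I$. The image of $G_{I^c}$ in $G/K_N$ is finite, and it is the stabilizer of $o$ in $T_N$. Therefore $\phi_N(\Sigma_I(k))$ is the set of elements of $G/K_N$ that move $o$ at most $k$. In particular, the preimage of this set under $\phi_N$ is contained in $\Sigma_I(k)\cl N$.

\emph{Existence.} Let $S$ be a finite generating set of $L$. The group $G/K_N$ is transitive on the vertices of $T_N$. So Lemmas~\ref{lem:level} and~\ref{lem:helly} give a number $k$, independent of $N$, such that the compact set
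\[
\{t\in\hG: t^{-1}\sigma(S)\,t\subseteq\Sigma_I(k)\cl N\}
\]
is non-empty for every small $N$. These sets have a common element $t$. Then $t^{-1}\sigma(S)t\subseteq\Sigma_I(k)$, and $\sigma(L)$ fixes $t\Sigma_I$.

\emph{Uniqueness.} After conjugating $\sigma$, suppose that it fixes both $\Sigma_I$ and $t\Sigma_I$. Then $L$ acts on each $T_N$ through $\phi_N\sigma$, and the uniqueness in Lemma~\ref{lem:level} gives $\phi_N(t)\in G/K_N$. It suffices to bound $d(o,\phi_N(t)o)$ for all sufficiently small $N$, for then $t$ lies in some $\Sigma_I(k')$ by compactness.

Fix a small $N_0$ and elements $a,b\in L(N_0)$ whose images in $F_{N_0}$ do not commute. Choose $k\geq1$ such that $\Sigma_I(k)$ contains $\sigma(a)$, $\sigma(b)$, $t^{-1}\sigma(a)t$ and $t^{-1}\sigma(b)t$. Let $Y_N$ be the set of points of $T_N$ moved at most $k$ by both $a$ and $b$. By \eqref{eq:displacement} it is convex, so it contains the segment from $o$ to $\phi_N(t)o$. Since $F_{N_0}$ acts freely, the axes of $a$ and $b$ in $T_{N_0}$ share at most a bounded segment. Hence $Y_{N_0}$ has finite diameter $\delta$.

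Let $N\leq N_0$ be small. The projection $T_N\to T_{N_0}$ is $L$-equivariant and does not increase distances, so it maps $Y_N$ into $Y_{N_0}$. The translation length of $a$ on $T_N$ lies between $1$ and $k$. Suppose that $d(o,\phi_N(t)o)\geq k(i+1)$ for an integer $i\geq1$. Both ends of the segment are within $k/2$ of the axis of $a$, so the segment follows this axis for a length of at least $ki$. It therefore contains two points $x$ and $a^ix$. Their images in $Y_{N_0}$ are at distance at least $i$, so $i\leq\delta$. This gives the required bound.
\end{proof}

\subsection{All colors}

\begin{lemma}\label{lem:amalgam}
Let $0\leq j\leq n-2$, and let $\Lambda\leq\Sigma_{[0,j]}$ have open closure in $\hG$. If $\Lambda\leq t\Sigma_{\{j,j+1\}}t^{-1}$ for some $t\in\Sigma_{\{j\}}$, then $\Lambda$ is conjugate to a subgroup of $\Sigma_{[0,j+1]}$.
\end{lemma}

\begin{proof}
Put $E=\cl{G_{j^\perp}}$ and $V=\cl{G_{\{j\}^c}}$. The retractions extend to $\hG$ and show that $V=\cl{G_{<j}}\times\cl{G_{>j}}$. We first claim that, as abstract groups,
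\[
\Sigma_{\{j\}}=V*_E(E\times\gen{r_j}).
\]
For an open normal subgroup $V'$ of $V$, let $\Theta$ be the amalgam of the finite groups $V/V'$ and $(EV'/V')\times\gen{r_j}$ over $EV'/V'$. It is virtually free, and so residually finite. The natural map $G\to\Theta$ extends to a map $\hG\to\widehat\Theta$, whose restriction to $V$ is the quotient map. As $E$ is closed, a given non-trivial reduced word remains reduced and non-trivial in $\Theta$ for a suitable $V'$. So it is non-trivial in $\hG$, which proves the claim.

Let $J=\gen{r_{j+1},\cl{G_{>j+1}}}$ and $V_0=\cl{G_{<j}}\times J$. Then $E\leq V_0\leq V$ and $\Sigma_{\{j,j+1\}}=\gen{V_0,r_j}$. The claim gives
\begin{equation}\label{eq:amalgam}
\Sigma_{\{j\}}=V*_{V_0}\Sigma_{\{j,j+1\}}.
\end{equation}
The group $\Sigma_{[0,j]}$ is generated by the subgroup $G_{<j}\times\cl{G_{>j}}$ of the first factor and the subgroup $\Sigma_{[0,j+1]}$ of the second. Both meet $V_0$ in $G_{<j}\times J$. For the second subgroup, this holds because the retraction onto $\cl{G_{<j}}$ maps it onto $G_{<j}$. Hence reduced words in these two subgroups are reduced in \eqref{eq:amalgam}, and
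\begin{equation}\label{eq:meet}
\Sigma_{[0,j]}\cap\Sigma_{\{j,j+1\}}=\Sigma_{[0,j+1]}.
\end{equation}

In the Bass--Serre tree of \eqref{eq:amalgam}, the translates of the base edge by $\Sigma_{[0,j]}$ form a subtree, which is invariant under $\Lambda$. By hypothesis $\Lambda$ fixes a vertex of the tree, so it fixes the nearest vertex of this subtree. Thus, for some $g\in\Sigma_{[0,j]}$, the group $g^{-1}\Lambda g$ lies in $V$ or in $\Sigma_{\{j,j+1\}}$. The closed subgroup $V$ is not open, since the retraction onto the infinite group $\cl{\gen{r_j,r_{j+1}}}$ maps it to a group of order $2$. So the second case holds, and \eqref{eq:meet} finishes the proof.
\end{proof}

\begin{thm}\label{thm:discrete}
The image of a non-collapsing homomorphism $\sigma:L\to\hG$ is conjugate to a subgroup of $G$.
\end{thm}

\begin{proof}
We show by induction on $j$ that $\sigma(L)$ is conjugate into $\Sigma_{[0,j]}$. For $j=0$ this is Proposition~\ref{prop:colors}. Suppose that $\sigma(L)\leq\Sigma_{[0,j]}$, with $j\leq n-2$. By Proposition~\ref{prop:colors}, $\sigma(L)$ fixes a coset $t\Sigma_{\{j,j+1\}}$. It then fixes both $\Sigma_{\{j\}}$ and $t\Sigma_{\{j\}}$, so uniqueness gives $t\in\Sigma_{\{j\}}$. Lemma~\ref{lem:amalgam} completes the inductive step. The case $j=n-1$ is the assertion.
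\end{proof}

\subsection{The characterization}

\begin{thm}\label{thm:main}
Let $n\geq3$, and let $\cF$ be a class of finite connected $n$-premaniplexes containing all finite $n$-polytopes. Let $\oo$ be an operation on $\cF$ such that $\oo(\cP)$ is connected, or more generally has a bounded number of components, as $\cP$ ranges over the finite $n$-polytopes. Then $\oo$ is a voltage operation if and only if
\begin{enumerate}
\item $\oo$ commutes with quotients; and
\item there is a constant $C$ such that $\diam\cP\leq C(\diam\cK+1)$ for every finite $n$-polytope $\cP$ and every component $\cK$ of $\oo(\cP)$.
\end{enumerate}
\end{thm}

\begin{proof}
By Theorem~\ref{thm:profinite}, in both directions we may assume that $\oo$ satisfies (1) and is given by a profinite operator $(\cY,\eta)$. Let $\sigma:L\to\hG$ be the holonomy at any flag $y$. For admissible $N$, the number of orbits of $\sigma(L)$ on $G/N$ is the index of $\cl{\sigma(L)}\,\cl N$ in $\hG$. These numbers are bounded, so $\cl{\sigma(L)}$ is open.

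If (2) holds, then $\sigma$ is non-collapsing. By Theorem~\ref{thm:discrete} and Lemma~\ref{lem:gauge}, $\oo$ is a voltage operation.

Conversely, suppose that $\eta$ takes values in $G$, and let $k$ bound the lengths of the voltages of the darts. Choose an admissible $N$ such that $\cl N\leq\cl{\sigma(L)}$ for all of the finitely many holonomies. The component $\cK$ of a flag $(x,y)$ of $\cP\rtimes_\eta\cY$ contains $Nx\times\{y\}$. Projecting paths to the first coordinate shows that any two flags of $Nx$ are at distance at most $k\diam\cK$ in $\cP$. Every flag of $\cP$ is within $[G:N]$ of $Nx$. So $\diam\cP\leq k\diam\cK+2[G:N]$, which gives (2).
\end{proof}

The theorem yields a description of the six classical operations on maps that does not assume that they come from automorphisms of $G$.

\begin{coro}
Let $\oo$ take each finite $3$-polytope to a connected $3$-premaniplex with the same number of flags. If $\oo$ satisfies conditions \textup{(1)} and \textup{(2)} of Theorem~\ref{thm:main}, then it is one of the six operations generated by duality and Petrie duality.
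\end{coro}

\begin{proof}
The operator has one flag, so it is an endomorphism $\sigma$ of $G$. By connectivity, its image is dense in $\hG$. In rank $3$ the group $G$ is virtually free, so Hall's theorem shows that $\sigma$ is onto. A finitely generated residually finite group is Hopfian, so $\sigma$ is an automorphism. Inner automorphisms do not affect the operation. By \cite{JT}, the outer automorphism group of $G$ has order $6$ and is generated by duality and Petrie duality.
\end{proof}

Condition (2) cannot be omitted in any rank $n\geq3$, even for operations that take polytopes to polytopes.

\begin{eg}\label{eg:exotic}
Let $m=n$ and let $\cY$ be the $n$-cube. Its facet graph has $2n^2-4n+1\geq n+1$ edges outside a spanning tree. Given $\lambda\in\hZ$, orient $n+1$ of these edges and give them the voltages
\[
r_0,\ \dots,\ r_{n-1},\ (r_0r_1)^\lambda,
\]
and give all other edges the trivial voltage. Let each dart of color $n-1$ of $\cY$ inherit the voltage of the corresponding dart of the facet graph, and let the other darts have trivial voltage. This is a profinite operator. Denote its holonomy at a fixed flag by $\sigma_\lambda$, and its operation by $\oo_\lambda$.

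The image of $\sigma_\lambda$ is $\gen{G,(r_0r_1)^\lambda}$, so $\oo_\lambda(\cX)$ is connected for every finite connected $\cX$. It covers $\cY$ injectively on facets, so it is a polytope by Lemma~\ref{lem:criteria}(2). By Theorem~\ref{thm:profinite}, $\oo_\lambda$ commutes with quotients.

Suppose that $\lambda\notin\bZ$. The retraction onto $\cl{\gen{r_0,r_1}}$ sends each conjugate of $(r_0r_1)^\lambda$ to $(r_0r_1)^{\pm\lambda}$, so no such conjugate lies in $G$. By Theorem~\ref{thm:discrete}, condition (2) fails. By Theorem~\ref{thm:main}, no voltage operation agrees with $\oo_\lambda$ on all finite polytopes.

We obtain continuum many operations in this way. If $\oo_\mu$ and $\oo_\lambda$ agree on finite polytopes, then $\sigma_\mu^{-1}(\cl N)$ is one of the at most $|\cY|$ conjugates of $\sigma_\lambda^{-1}(\cl N)$ in $W$, for every admissible $N$. The subgroup $\sigma_\mu^{-1}(\cl N)$ determines $\mu$ modulo the order of $r_0r_1$ in $G/N$. So there are at most $|\cY|$ such $\mu$.

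Finally, the image of $\sigma_\lambda$ contains $G$, so $\diam\oo_\lambda(\cP)$ is at most a constant multiple of $\diam\cP$. Hence the inequality in condition (2) cannot be replaced by the opposite one.
\end{eg}

\section{Final remarks and open problems}

Theorem~\ref{thm:main} does not cover operations with an unbounded number of components, such as the one that takes a polytope to the disjoint union of its facets. Condition (2) fails for that voltage operation. In this generality we have only a simpler criterion, which asks for a map instead of a numerical inequality.

\begin{rem}
An operation $\oo$ on $\cF$ is a voltage operation if and only if it commutes with quotients and, for a suitable choice of the actions, there are $\Gamma(\cR)$-equivariant maps $\oo(\cR)\to\cR$ with a common Lipschitz constant $C$. For a voltage operation, use the projection to the first coordinate. Conversely, in the proof of Theorem~\ref{thm:profinite} choose the flags $b_y$ over the identity of $G/N_j$. The voltages of the darts then lie in the image of the ball of radius $C$ in $G$. If we add this requirement to the definition of $S_j$, the limit voltages lie in that finite ball.
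\end{rem}

\begin{problem}
Find a numerical condition that replaces condition (2) of Theorem~\ref{thm:main} when the number of components is unbounded.
\end{problem}

For a connectivity-preserving profinite voltage operation that is not a voltage operation, the ratio $\diam\oo(\cP)/\diam\cP$ takes arbitrarily small values. Counting flags shows that $\diam\oo(\cP)$ is at least a constant multiple of $\log\diam\cP$. Our proof does not say how close one can come to this bound.

\begin{problem}
Let $\oo$ take finite $n$-polytopes to finite connected premaniplexes and commute with quotients. Suppose that $\diam\oo(\cP)\geq c\,(\diam\cP)^\varepsilon$ for some $c,\varepsilon>0$ and all $\cP$. Must $\oo$ be a voltage operation?
\end{problem}

\begin{thebibliography}{99}

\bibitem{CM} M.~Culler and J.~W. Morgan, \emph{Group actions on $\bR$-trees}, Proc. London Math. Soc. (3) \textbf{55} (1987), 571--604.

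\bibitem{CPW} G.~Cunningham, D.~Pellicer and G.~Williams, \emph{Stratified operations on maniplexes}, Algebr. Comb. \textbf{5} (2022), 267--287.

\bibitem{GH} J.~Garza-Vargas and I.~Hubard, \emph{Polytopality of maniplexes}, Discrete Math. \textbf{341} (2018), 2068--2079.

\bibitem{Hall} M.~Hall, Jr., \emph{Coset representations in free groups}, Trans. Amer. Math. Soc. \textbf{67} (1949), 421--432.

\bibitem{Hou} Y.~Hou, \emph{Cubical residual complexes and profinite rigidity of real hyperbolic lattices}, arXiv:2609.16020.

\bibitem{HMM} I.~Hubard, E.~Moch\'an and A.~Montero, \emph{Voltage operations on maniplexes}, arXiv:2202.05380. Published as \emph{Voltage operations on maniplexes, polytopes and maps}, Combinatorica \textbf{43} (2023).

\bibitem{HMM2} I.~Hubard, E.~Moch\'an and A.~Montero, \emph{Symmetries of voltage operations on polytopes, maps and maniplexes}, arXiv:2312.13184.

\bibitem{JT} G.~A. Jones and J.~S. Thornton, \emph{Operations on maps, and outer automorphisms}, J. Combin. Theory Ser. B \textbf{35} (1983), 93--103.

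\bibitem{Liu} Y.~Liu, \emph{Finite-volume hyperbolic $3$-manifolds are almost determined by finite quotient groups}, Invent. Math. \textbf{231} (2023), 741--804.

\bibitem{MS} P.~McMullen and E.~Schulte, \emph{Abstract Regular Polytopes}, Cambridge University Press, 2002.

\bibitem{MoS} B.~Monson and E.~Schulte, \emph{Finite polytopes have finite regular covers}, J. Algebraic Combin. \textbf{40} (2014), 75--82.

\bibitem{OPW} A.~Orbani\'c, D.~Pellicer and A.~I. Weiss, \emph{Map operations and $k$-orbit maps}, J. Combin. Theory Ser. A \textbf{117} (2010), 411--429.

\bibitem{RZ} L.~Ribes and P.~Zalesskii, \emph{Profinite Groups}, second edition, Springer, 2010.

\bibitem{RZ2} L.~Ribes and P.~Zalesskii, \emph{Conjugacy distinguished subgroups}, arXiv:1504.02982.

\bibitem{Serre} J.-P. Serre, \emph{Trees}, Springer, 1980.

\bibitem{Wilson} S.~E. Wilson, \emph{Operators over regular maps}, Pacific J. Math. \textbf{81} (1979), 559--568.

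\bibitem{Xu} X.~Xu, \emph{Profinite rigidity in lattices of $\mathrm{PSL}(2,\mathbb{C})$}, arXiv:2608.07350.

\end{thebibliography}

\end{document}
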